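\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb, mathtools}
\usepackage{a4wide}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Zp}{\Z_{(p)}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\imag}{Im}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Magnetic modular forms without half-integral weight]{Magnetic modular forms without half-integral weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
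L\"obrich and Schwagenscheidt proved that the Hecke translates of the meromorphic modular forms of weight $2k$ attached to positive definite binary quadratic forms have integral Fourier coefficients, the $n$-th one being divisible by $n^{k-1}$, with stronger divisibility at certain ramified primes. We give an elementary proof of their full theorem which stays in integral weight. It combines the diagonal restriction of a classical kernel function with Sturm's bound and Nakayama's lemma. No harmonic Maass forms, Kloosterman sums or theta lifts are needed.
\end{abstract}

\maketitle

\section{Introduction and statements of results}

Divisibility theorems for the coefficients of modular forms with poles go back at least to Lehner's work \cite{lehner} on the $j$-invariant, whose pole lies at the cusp. Broadhurst and Zudilin \cite{broadhurstzudilin} found a form of weight $4$ with poles in the upper half-plane $\H$ whose $n$-th coefficient appeared to be a multiple of $n$. Li and Neururer \cite{lineururer} confirmed this by means of Borcherds' theta lift \cite{borcherds}, and Pa\c{s}ol and Zudilin \cite{pasolzudilin} treated further \emph{magnetic} forms of this kind. L\"obrich and Schwagenscheidt \cite{ls} then placed the examples of level one in an infinite family. The purpose of this note is to prove their theorem with classical tools only.

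We begin with the statement. Let $k\geq 2$ be an integer, let $\Gamma=\SL_2(\Z)$, and let $S_{2k}$ be the space of cusp forms of weight $2k$ for $\Gamma$. Let $d$ and $D$ be discriminants with $dD<0$, where $D$ is fundamental (possibly $D=1$). Write $d=\ell^2d_0$ with $d_0$ fundamental and $\ell\in\N$. Denote by $\mathcal Q_{dD}$ the set of positive definite integral binary quadratic forms of discriminant $dD$, and by $\chi_D$ the genus character. Put
\[
f_{k,d,D}(z):=\frac{(k-1)!}{(2\pi)^k}\sum_{Q\in\mathcal Q_{dD}}\frac{\chi_D(Q)}{Q(z,1)^{k}}\cdot
\begin{dcases}
|d|^{k-\frac12}, & \text{if } (-1)^kd>0,\\
\ell^{2k-1}|D|^{k-\frac12}, & \text{if } (-1)^kd<0.
\end{dcases}
\]
This is a meromorphic modular form of weight $2k$ for $\Gamma$ which vanishes at $i\infty$. We identify it with its expansion in $q=e(z):=e^{2\pi iz}$.

\begin{theorem}[{\cite[Theorem 1.1]{ls}}]\label{theorem integrality}
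If $g_{k,d,D}\in S_{2k}$ has the same first $\dim(S_{2k})$ coefficients as $f_{k,d,D}$, then $f_{k,d,D}-g_{k,d,D}\in\Z[[q]]$.
\end{theorem}

A \emph{relation} for $S_{2k}$, in the sense of \cite{grosszagier}, is a finitely supported sequence $\underline\lambda=(\lambda_m)_{m\geq1}$ of integers with $\sum\lambda_ma_m=0$ for all $\sum a_mq^m\in S_{2k}$. It defines the operator $T_{\underline\lambda}:=\sum\lambda_mT_m$, where $T_m$ is the Hecke operator of weight $2k$. The main theorem of \cite{ls} is the following.

\begin{theorem}[{\cite[Theorem 1.2]{ls}}]\label{theorem divisibility}
For every relation $\underline\lambda$, the coefficients $c(n)$ of the Hecke translate $f_{k,d,D}|T_{\underline\lambda}$ are integers, and $n^{k-1}\mid c(n)$. More precisely, we have
\[
n_1^{2k-1}n_2^{k-1}\mid c(n),
\]
where $n=n_1n_2$ and $n_2$ is the largest divisor of $n$ which is
\begin{enumerate}
\item coprime to $D$, if $(-1)^kd>0$,
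\item coprime to $d_0$, if $(-1)^kd<0$.
\end{enumerate}
\end{theorem}

For instance, since $S_4=\{0\}$, the theorem applies to $f_{2,-3,1}=-64\Delta/E_4^2$ itself.

The proof in \cite{ls} passes through half-integral weight. It matches the expansion of $f_{k,d,D}$ in Sali\'e sums and Bessel functions \cite{bengoechea} with that of Maass--Poincar\'e series \cite{bringmannono}, using an identity between Sali\'e and Kloosterman sums \cite{dit}. It then appeals to the integral bases of Duke and Jenkins \cite{dukejenkins}, to the $\xi$-operator \cite{bruinierfunke}, and to Kohnen's isomorphism between the plus space and $S_{2k}$ \cite{kohnen}. The later results of Zhang \cite{zhang} and Shvets \cite{shvets} also use theta lifts. The cohomological methods of Allen, Long and Saad \cite{als} and of Bordignon \cite{bordignon} allow more general poles, but impose conditions on the prime.

Our proof uses none of these results. Beyond textbook material on level one, genus characters and Gauss sums, we quote two theorems of Shimura on $q$-expansions, stated in Section~\ref{section sturm}. For $k=2$ we also use the fundamental bidifferential of a compact Riemann surface.

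The idea is as follows. Fix a prime $p$, and consider kernel functions of the shape
\[
\sum_{ad-bc=n}(czw+dw-az-b)^{-k},
\]
with congruence conditions on $a,b,c,d$. Their principal parts at the cusps are visibly integral. By Sturm's bound, a $p$-integral combination of them is therefore $p$-integral as soon as a fixed finite set of its coefficients vanishes. On the diagonal $z=w$ the kernels become triangular combinations of the functions $f_{k,d,D}$, suitably normalized. Hence these functions, for varying $d$, span a finitely generated module $V$ modulo cusp forms and $p$-integral series. The operator $T_p$ turns out to be both surjective and nilpotent on $V/pV$, so $V=0$. This is Theorem~\ref{theorem integrality}, and Theorem~\ref{theorem divisibility} follows from the Hecke recursion in a few lines.

\begin{remark}
\begin{enumerate}
\item Several ingredients are borrowed. Kernels of this type and their diagonal restrictions are used by Zagier in \cite{zagierreal} and in his proof of the Eichler--Selberg trace formula, and a related identity for the Shimura lift is due to Selberg (see \cite{cipra}). Isolating one discriminant by a triangular recursion is the method of \cite{zagiertraces}; see also \cite{dmo}. The proof of Lemma~\ref{lemma sturm} adapts the norm argument of Sturm \cite{sturm}. Divisibility is extracted from Hecke recursions, in half-integral weight, in \cite{pasolzudilin, zhang}. Two-variable kernels also appear in Au's work \cite{au} on periods of meromorphic forms. To our knowledge, the finite generation argument is new.
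\item Unlike the proof in \cite{ls}, ours does not produce a formula for the coefficients.
\end{enumerate}
\end{remark}

Section~\ref{section preliminaries} treats the Hecke action, Sturm's bound and the kernel functions. The two theorems are proved in Sections~\ref{section integrality} and~\ref{section divisibility}.

\section{Preliminaries}\label{section preliminaries}

\subsection{Genus characters and Hecke operators}

Write $D=\prod_{p\mid D}D_p$ as a product of prime discriminants. For an integral form $Q=[a,b,c]$ of discriminant $dD$, definite or not, we have (see \cite[Section I.2]{gkz})
\begin{equation}\label{eq genus}
\chi_D(Q)=\prod_{p\mid D}\chi_{D_p}(Q),\qquad
\chi_{D_p}(Q)=\begin{cases}\leg{D_p}{a}, & \text{if } p\nmid a,\\[4pt] \leg{D_p}{c}, & \text{if } p\mid a.\end{cases}
\end{equation}
Equivalently, $\chi_{D_p}(Q)=\leg{D_p}{m}$ for any value $m$ of $Q$ prime to $p$, and $\chi_{D_p}(Q)=0$ if $p\mid Q$. In particular, $\chi_D$ is $\Gamma$-invariant and $\chi_D(tQ)=\leg Dt\chi_D(Q)$. With $k$ and $D$ fixed, we put
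\[
h_d(z):=\frac{(k-1)!}{(2\pi)^k}|D|^{k-\frac12}\sum_{Q\in\mathcal Q_{dD}}\chi_D(Q)Q(z,1)^{-k},
\]
and $h_d:=0$ if $d$ is not a discriminant. The next formula is the twisted version of \cite[(36)]{zagiereisenstein}. It is also used in \cite{ls}, and we include the verification for completeness.

\begin{lemma}\label{lemma hecke}
For every prime $p$ we have
\[
h_d|T_p=p^{2k-1}h_{p^2d}+\leg dp p^{k-1}h_d+h_{d/p^2}.
\]
\end{lemma}

\begin{proof}
For $Q'\in\mathcal Q_{p^2dD}$ and $v\in\mathbb P^1(\mathbb F_p)$, let $Q'_v$ be the form $Q'$ on the lattice $\Z^2+\frac1p\Z v$. For example, $[a,b,c]_{(1,0)}=[a/p^2,b/p,c]$. Extend $\chi_D$ by zero to forms which are not integral, or whose discriminant is not $D$ times a discriminant. Applying $T_p$ termwise and collecting the terms $Q'(z,1)^{-k}$, we are reduced to showing that
\begin{equation}\label{eq count}
\sum_v\chi_D(Q'_v)=\chi_D(Q')+\leg dp\chi_D(Q'/p)+p\chi_D(Q'/p^2).
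\end{equation}
We are free to replace $Q'$ by an equivalent form.

If $p\nmid Q'=[a,b,c]$, we may assume that $p\nmid c$. Then $Q'_v$ is integral only for the unique $v=(1,t)$ with $b+2ct\equiv pdD\pmod{2p}$. This form represents all values of $Q'$, and both sides of \eqref{eq count} equal $\chi_D(Q')$.

Now let $Q'=pQ$. Then $Q'_v$ is integral exactly when $v$ is a zero of $Q$ modulo $p$. There are $1+\leg{dD}{p}$ zeros if $p\nmid Q$, and $1+p$ zeros otherwise. If $p\nmid D$, each zero contributes $\leg Dp\chi_D(Q)$, and \eqref{eq count} follows. So suppose that $p\mid D$, and write $D=D_pD'$ and $\psi=\leg{D_p}{\cdot}$.

If $p\nmid Q=[a,b,c]$, we place the only zero at $(1,0)$. Then $Q'_v=[a/p,b,pc]$, and the left-hand side of \eqref{eq count} is $\leg{D'}{p}\psi(ac/p)\chi_D(Q)$. We need $\psi(ac/p)=\leg{dD'}{p}$, which follows from $4ac=b^2-dD'D_p$. This is immediate for odd $p$, and for $p=2$ and even $d$ both sides vanish. For $p=2$ and odd $d$ we have $ac/2\equiv(1+dD')/2\pmod 4$ if $D_2=-4$, and $ac/2\equiv\mp dD'$ or $2\mp dD'\pmod 8$ if $D_2=\pm8$, which gives the claim.

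Finally, let $Q=pR$. Then the left-hand side of \eqref{eq count} is $\chi_{D'}(Q')\sum_v\psi(R(v))$, and we may assume that $p\nmid R$. If $d/p^2$ is a discriminant, then $R$ has one zero modulo $p$ and we obtain $p\chi_D(R)$. Otherwise we must show that the sum vanishes. For odd $p$ it does, because $R$ is non-degenerate modulo $p$. For $p=2$ we have $d/4\equiv2,3\pmod4$, and we place the zero of $R=[a,b,c]$ at $(1,1)$. Then $ac=(b/2)^2-dD/16$ is odd. It is $3$ modulo $4$ if $D_2=-4$, it is $3$ or $5$ modulo $8$ if $D_2=8$, and it is $5$ or $7$ modulo $8$ if $D_2=-8$. Hence $\psi(a)+\psi(c)=0$.
\end{proof}

Let $\mathbb T$ be the commutative ring generated over $\Z$ by the operators $T_m$. It preserves $q\Z[[q]]$ and $S_{2k}$. For either sign of $(-1)^kd_0$, the function $f_\ell:=f_{k,\ell^2d_0,D}$ equals $\ell^{2k-1}h_{\ell^2d_0}$ times a constant independent of $\ell$. Thus Lemma~\ref{lemma hecke} reads
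\begin{equation}\label{eq recursion}
f_\ell|T_p=f_{p\ell}+\leg{\ell^2d_0}{p}p^{k-1}f_\ell+p^{2k-1}f_{\ell/p},
\end{equation}
where $f_{\ell/p}=0$ if $p\nmid\ell$. Moreover, $\chi_D=\chi_{d_0}$ on $\mathcal Q_{d_0D}$. Indeed, a primitive form represents some $m$ with $\leg{d_0D}{m}=1$, and a prime dividing a form in $\mathcal Q_{d_0D}$ divides both $d_0$ and $D$. Hence $f_{k,d_0,D}=f_{k,D,d_0}$, and induction on $\ell$ using \eqref{eq recursion} gives
\begin{equation}\label{eq reduction}
f_{k,d,D}\in f_{k,d_0,D}|\mathbb T=f_{k,D,d_0}|\mathbb T.
\end{equation}

\subsection{Sturm's bound}\label{section sturm}

Fix a prime $p$ and a multiple $N\geq3$ of $p$. Let $\Zp$ be the ring of $p$-integral rational numbers, and put
\[
\zeta=e(1/N),\qquad \mathcal O=\Zp[\zeta],\qquad G=\SL_2(\Z/N\Z),\qquad x=e(z/N).
\]
For $u\in(\Z/N\Z)^\times$ let $\sigma_u$ be the automorphism $\zeta\mapsto\zeta^u$ of $\Q(\zeta)$. For $g=\smat abcd\in G$ let $g_u=\smat{a}{ub}{u^{-1}c}{d}$. The group $G$ acts by the slash operator on weakly holomorphic modular forms $P$ of weight $k$ for $\Gamma(N)$. We use the following two facts about such forms. Both reduce to the case of cusp forms on multiplying by a power of $\Delta$.
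\begin{enumerate}
\item[(S1)] The Fourier coefficients of $P$ lie in a finitely generated subgroup of $\C$. This holds because the cusp forms of a given weight $\geq2$ for $\Gamma(N)$ have a basis in $\Z[[x]]$, see \cite[Theorem 3.52]{shimura}.
\item[(S2)] Let $\sigma\in\mathrm{Aut}(\C)$ extend $\sigma_u$ and act on Fourier coefficients. Then $P^\sigma$ is again such a form, and $(P|g)^\sigma=P^\sigma|g_u$. This is due to Shimura, see \cite[Theorem 3.1]{brunaultneururer}.
\end{enumerate}
We call a function $\kappa:G\to\C$ \emph{arithmetic} if its values lie in $\mathcal O$ and $\sigma_u(\kappa(g))=\kappa(g_u)$ for all $g$ and $u$. In this case $g\mapsto\kappa(g^{-1})$ is arithmetic as well.

\begin{lemma}\label{lemma sturm}
Write $P|g=\sum_r\kappa_g(r)x^r$. If $g\mapsto\kappa_g(r)$ is arithmetic for all $r\leq kN/12$, then it is arithmetic for all $r$.
\end{lemma}

\begin{proof}
If $F$ is weakly holomorphic of weight $k'$ for $\Gamma$, then $F^{12}/\Delta^{k'}$ is a polynomial in $j$. Hence $F$ is zero or has order at most $k'/12$ in $q$. The same holds for the reduction of $F$ modulo a prime at which its coefficients are integral.

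Let $\sigma\in\mathrm{Aut}(\C)$. By (S2), every $(P^\sigma-P)|g$ has order greater than $k/12$ in $q$. Their product over $g\in G$ must therefore vanish, so $P^\sigma=P$. Now (S2) shows that all $\kappa_g(r)$ lie in $\Q(\zeta)$ and satisfy the required Galois relation. By (S1) their denominators are bounded.

Suppose that they are not all integral at some prime $\mathfrak p\mid p$ of $\Q(\zeta)$. Then there is a $t\in\Q(\zeta)$ of positive valuation at $\mathfrak p$ such that all the forms $tP|g$ are $\mathfrak p$-integral and some number $m\geq1$ of them have non-zero reduction. Each of these $m$ reductions has order greater than $k/12$. Their product is the reduction of the $m$-th elementary symmetric function of the $tP|g$, which has weight $mk$ for $\Gamma$. This is a contradiction.
\end{proof}

\subsection{Kernel functions}

We keep the above notation and put $y=e(w/N)$ for $w\in\H$. With $C_N:=(k-1)!\,N^k/(-2\pi i)^k$, the Lipschitz formula reads
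\[
C_N\sum_{t\in\Z}(\tau+Nt)^{-k}=\sum_{t\geq1}t^{k-1}e(t\tau/N)\qquad(\tau\in\H).
\]
For $M=\smat abcd$ we write
\[
M(z,w):=czw+dw-az-b=(cz+d)(w-Mz).
\]
Pairs of matrices act on functions of $(z,w)$ by the slash operator of weight $k$ in each variable, without a determinant factor. For $\gamma\in\Gamma$ and $\det R>0$ we have
\begin{equation}\label{eq M}
M(z,w)^{-k}|(R,\gamma)=(\gamma^{-1}MR)(z,w)^{-k},\qquad M(w,z)=-\overline M(z,w),
\end{equation}
where $\overline M$ is the adjugate of $M$.

For a positive integer $n\equiv1\pmod N$ and $g\in G$, let $\mathcal M_{n,g}$ be the set of integral matrices of determinant $n$ which reduce to $g$. Let $U_{n,g}$ be the sum of $C_NM(z,w)^{-k}$ over the upper triangular $M\in\mathcal M_{n,g}$. For $\imag(w)>n\imag(z)$ the Lipschitz formula gives
\begin{equation}\label{eq U}
U_{n,g}(z,w)=\sum_{\varepsilon\smat{\alpha}{\beta}{0}{\delta}\in\mathcal M_{n,g}}\varepsilon^k\sum_{t\geq1}t^{k-1}\zeta^{-\beta t}x^{-\alpha t}y^{\delta t},
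\end{equation}
where $\varepsilon=\pm1$, $\alpha,\delta>0$, and $\beta$ runs modulo $N$.

\begin{proposition}\label{proposition kernel}
There are meromorphic functions $K_{n,g}$ on $\H\times\H$ with the following properties.
\begin{enumerate}
\item Near any point $(z_0,w_0)$, the function $K_{n,g}-C_N\sum M(z,w)^{-k}$ is holomorphic, where the sum runs over the finitely many $M\in\mathcal M_{n,g}$ with $Mz_0=w_0$.
\item For $\gamma_1,\gamma_2\in\Gamma$ we have
\[
K_{n,g}|(\gamma_1,\gamma_2)=K_{n,\gamma_2^{-1}g\gamma_1},\qquad K_{n,g}(w,z)=(-1)^kK_{n,g^{-1}}(z,w).
\]
\item If $\imag(z)$ and $\imag(w)$ are large, there is an expansion
\[
K_{n,g}=U_{n,g}+\sum_{r,s\geq1}\kappa_{n,g}(r,s)x^ry^s.
\]
\item For fixed $n$ and $s$, the coefficient of $y^s$ in $K_{n,g}$ is $P|g$, where $P(z)$ is weakly holomorphic of weight $k$ for $\Gamma(N)$.
\item For fixed $r$ and $s$, the numbers $\kappa_{n,g}(r,s)$ span a finitely generated $\Zp$-module.
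\end{enumerate}
\end{proposition}

\begin{proof}
We first note that (4) follows from (1), (3) and the first identity in (2). Indeed, for $z$ in a compact set, $K_{n,g}$ is holomorphic and $N$-periodic in $w$ once $\imag(w)$ is large. Its Fourier coefficients in $w$ are thus holomorphic for all $z\in\H$. Their transformation law is given by (2), and their expansions in $x$ by (3) and \eqref{eq U}.

Next we construct functions $L_g$ with these three properties for $n=1$. For $k\geq3$ we take
\[
L_g:=C_N\sum_{M\in\mathcal M_{1,g}}M(z,w)^{-k}.
\]
Grouping the terms by their bottom rows $(c,d)$ shows that this converges like an Eisenstein series of weight $k$. So (1) and the transformation law are clear. If $\imag(z),\imag(w)\geq2$ and $c\neq0$, then $\imag(Mz)\leq\frac12$, and by the Lipschitz formula each bottom row contributes $O(|y||cz+d|^{-k})$. Hence $L_g-U_{1,g}$ is a bounded holomorphic function of $(x,y)$ which tends to zero as $x\to0$ or $y\to0$. This is (3).

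For $k=2$ we use the fact that every compact Riemann surface $X$ has a bidifferential on $X\times X$ which is holomorphic off the diagonal and, along it, equals $(\xi-\eta)^{-2}d\xi\,d\eta$ plus a holomorphic term in any local coordinate \cite[Chapter II]{fay}. Take $X=X(N)$, average over the diagonal action of $G$, and write the result as $\Omega(z,w)\,dz\,dw$. Then put $L_g:=C_N\Omega|(g,1)$. The transformation law follows from the invariance of $\Omega$. The local coordinate $z$ gives (1). The local coordinate $x$ at the cusp gives (3), since $C_N(x-y)^{-2}dx\,dy=\sum_{t\geq1}t(y/x)^t\,dz\,dw$ for $|y|<|x|$.

For general $n$ we apply a Hecke operator, setting
\[
L_{n,g}:=\sum_RL_{gR^{-1}}|(R,1),
\]
where $R$ runs over the integral matrices of determinant $n$ modulo left multiplication by $\Gamma$. By \eqref{eq M}, these functions satisfy (1) and the first identity in (2). We may take $R=\smat{\alpha}{N\nu}{0}{\delta}$ with $\alpha\delta=n$, $\delta>0$ and $\nu$ modulo $\delta$. The sum over $\nu$ sends $x^r$ to $\delta^{1-k}x^{\alpha r/\delta}$ if $\delta\mid r$, and to $0$ otherwise. By \eqref{eq U} the terms $U_{1,gR^{-1}}$ therefore add up to $U_{n,g}$, which gives (3). Since $p\nmid\delta$, we also see that the coefficient of $x^ry^s$ in $L_{n,g}$ is a $\Zp$-linear combination of coefficients of monomials $x^{r'}y^s$ in the $L_{g'}$. By (4) for $n=1$, these are Fourier coefficients of finitely many weakly holomorphic forms, so (S1) gives (5).

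Finally, by \eqref{eq M} the functions $(-1)^kL_{n,g^{-1}}(w,z)$ have the same properties. Hence
\[
K_{n,g}(z,w):=\tfrac12\left(L_{n,g}(z,w)+(-1)^kL_{n,g^{-1}}(w,z)\right)
\]
satisfies all the assertions.
\end{proof}

Let $T=\smat1101$. Properties (2) and (3) imply, for $t_1,t_2\in\Z$, that
\begin{equation}\label{eq symmetries}
\kappa_{n,g^{-1}}(s,r)=(-1)^k\kappa_{n,g}(r,s),\qquad
\kappa_{n,T^{-t_2}gT^{t_1}}(r,s)=\zeta^{rt_1+st_2}\kappa_{n,g}(r,s).
\end{equation}

\begin{lemma}\label{lemma two variables}
Let $\kappa_g(r,s)=\sum_n\mu_n\kappa_{n,g}(r,s)$ be a finite sum with $\mu_n\in\Zp$, and suppose that
\begin{equation}\label{eq vanishing}
\kappa_g(r,s)=0\qquad\text{for all } g\in G \text{ and } 1\leq r,s\leq kN/12.
\end{equation}
Then $g\mapsto\kappa_g(r,s)$ is arithmetic for all $r,s\geq1$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lemma sturm} to the coefficient of $y^s$ in $\sum\mu_nK_{n,g}$. Its constant term is zero. Its coefficients of negative index are arithmetic by \eqref{eq U}, since passing from $g$ to $g_u$ replaces $\beta$ by $u\beta$. By \eqref{eq vanishing}, this proves the claim for $s\leq kN/12$ and all $r$. By the first identity in \eqref{eq symmetries}, the claim then holds for $r\leq kN/12$ and all $s$. A second application of Lemma~\ref{lemma sturm} gives it in general.
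\end{proof}

\section{The proof of Theorem~\ref{theorem integrality}}\label{section integrality}

We deduce the theorem from the following statement.

\begin{proposition}\label{proposition integrality}
If $(-1)^kD>0$, then $h_d\in q\Z[[q]]+S_{2k}$ for every discriminant $d$ with $dD<0$.
\end{proposition}

Let $(-1)^kD>0$. We fix a prime $p$ and an auxiliary prime $p_0\nmid2pD$, and call a discriminant $d$ \emph{admissible} if $dD<0$ and $\leg{dD}{p_0}=-1$. Every $d$ with $dD<0$ is admissible for some choice of $p_0$. We use the results of Section~\ref{section preliminaries} with
\[
B=p_0|D|,\qquad A=2pB,\qquad N=AB.
\]
Let $\mathcal R$ be the finite set of forms $Q=[a,2b,c]$, with $a,b,c$ taken modulo $B$, such that $b^2-ac$ is divisible by $D$ and is a quadratic non-residue modulo $p_0$. Note that $p_0\nmid a$. The group $\Gamma$ acts on $\mathcal R$, and $\chi_D$ is well defined on $\mathcal R$ by \eqref{eq genus}. We put
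\[
X_Q:=\begin{pmatrix}-b&-c\\a&b\end{pmatrix},\qquad g(Q):=1+AX_Q\in G.
\]
Then $X_Q(z,z)=Q(z,1)$. Since $N\mid A^2$, we have
\begin{equation}\label{eq gQ}
g(Q\circ\gamma)=\gamma^{-1}g(Q)\gamma,\qquad g(-Q)=g(Q)^{-1},\qquad g(Q+[0,0,t])=T^{-At}g(Q).
\end{equation}
Let $\sqrt D=\pm i^k\sqrt{|D|}\in\mathcal O$ be the Gauss sum of $\leg D\cdot$. For $m\in\N$ we define
\[
\Phi_m(z):=\frac{1}{2\sqrt D}\sum_{Q\in\mathcal R}\chi_D(Q)K_{1+A^2m,\,g(Q)}(z,z).
\]
As $g(Q)$ is not upper triangular, $\mathcal M_{n,g(Q)}$ contains no scalar matrix and $U_{n,g(Q)}=0$. So by Proposition~\ref{proposition kernel} and \eqref{eq gQ}, the function $\Phi_m$ is a well-defined meromorphic modular form of weight $2k$ for $\Gamma$ which vanishes at $i\infty$.

For $m\in\Z$ we let $H_m:=h_{-4m/D}$ if $D\mid m$ and $-4m/D$ is admissible, and $H_m:=0$ otherwise. In particular, $H_m=0$ for $m\leq0$.

\begin{lemma}\label{lemma diagonal}
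For $m\in\N$ we have
\[
\Phi_m\equiv\pm p_0^k\sum_{t\in\Z}H_{m-t-A^2t^2/4}\pmod{S_{2k}}.
\]
\end{lemma}

\begin{proof}
It suffices to compare the poles in $\H$. The matrices occurring in $\Phi_m$ are those of the form $M=1+AY$, where $Y$ is congruent modulo $B$ to $X_{Q_0}$ for some $Q_0\in\mathcal R$ and $\det M=1+A^2m$. The last condition says that $\operatorname{tr}Y=At$ with $t=m-\det Y$. Since $B\mid A/2$, these $Y$ are exactly the matrices $At/2+X_Q$, where $t\in\Z$ and $Q=[a,2b,c]$ is an integral form which reduces to an element of $\mathcal R$ and satisfies
\[
ac-b^2=m-t-A^2t^2/4.
\]
We have $M(z,z)=AQ(z,1)$, which has a zero in $\H$ only if $Q$ is definite. The forms $Q$ and $-Q$ contribute equally, because $\chi_D(-Q)=(-1)^k\chi_D(Q)$. The claim now follows from Proposition~\ref{proposition kernel}(1) and
\[
\frac{C_N}{A^k\sqrt D}=\pm p_0^k\,\frac{(k-1)!}{(2\pi)^k}|D|^{k-\frac12}.\qedhere
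\]
\end{proof}

\begin{lemma}\label{lemma gauss}
Let $\kappa_g(r,s)=\sum_m\mu_m\kappa_{1+A^2m,\,g}(r,s)$ be a finite sum with $\mu_m\in\Zp$ which satisfies \eqref{eq vanishing}. Then $\sum_m\mu_m\Phi_m\in q\Zp[[q]]$.
\end{lemma}

\begin{proof}
The coefficient of $q^\nu$ in $\sum\mu_m\Phi_m$ is $S/(2\sqrt D)$, where
\[
S=\sum_{r+s=N\nu}\ \sum_{Q\in\mathcal R}\chi_D(Q)\kappa_{g(Q)}(r,s).
\]
By Lemma~\ref{lemma two variables}, the functions $g\mapsto\kappa_g(r,s)$ are arithmetic. We have $g([a,2b,c])_u=g([u^{-1}a,2b,uc])$, and this substitution multiplies $\chi_D$ by $\leg Du$. So $\sigma_u$ multiplies both $S$ and $\sqrt D$ by $\leg Du$, and $S/\sqrt D$ is rational. It remains to show that $S\in2\sqrt D\,\mathcal O$.

Let $S_a$ be the part of $S$ in which $Q$ has first coefficient $a$. By \eqref{eq symmetries} and \eqref{eq gQ}, the substitution $(Q,r,s)\mapsto(-Q,s,r)$ shows that $S_a=S_{-a}$. Since $a\not\equiv-a\pmod{p_0}$, it suffices to prove that $S_a\in\sqrt D\,\mathcal O$. This is clear if $p\nmid D$. If $p\mid D$, then $\sqrt D\,\mathcal O=\sqrt{D_p}\,\mathcal O$, and we fix $r$ and $s$ and distinguish two cases.

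Suppose that $p\nmid a$. The summand is invariant under $Q\mapsto Q\circ T$, by \eqref{eq symmetries} and because $N\mid r+s$. This map fixes $a$ and sends $b$ to $b+a$, so the length of each orbit is divisible by $D_p$.

Suppose that $p\mid a$. Then $p\mid b$, and only the terms with $p\nmid c$ contribute. For these, the condition $ac\equiv b^2\pmod{D_p}$ does not depend on $c$, since either $D_p\mid b^2$, or $D_p=\pm8$ and $b^2\equiv4\pmod 8$. So we may let $c$ run over the units modulo $D_p$, keeping $b$ and the class of $c$ modulo $B/D_p$ fixed. By \eqref{eq symmetries} and \eqref{eq gQ}, adding $t$ to $c$ multiplies $\kappa_{g(Q)}(r,s)$ by $e(st/B)$. The sum over these $c$ is therefore an element of $\mathcal O$ times a Gauss sum
\[
\sum_{c\bmod D_p}\leg{D_p}{c}e\left(\frac{s'c}{|D_p|}\right)=\leg{D_p}{s'}\sqrt{D_p}
\]
with $s'\in\Z$. In both cases $S_a\in\sqrt{D_p}\,\mathcal O$.
\end{proof}

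\begin{proof}[Proof of Proposition~\ref{proposition integrality}]
We work in the $\Zp$-module
\[
W:=q\C[[q]]\big/\left(q\Zp[[q]]+S_{2k}\right),
\]
on which $\mathbb T$ acts. Let $V\subseteq W$ be the submodule spanned by the $h_d$ with $d$ admissible.

We first show that $V$ is finitely generated. Consider the linear map which sends $(\mu_m)$, as in Lemma~\ref{lemma gauss}, to the finitely many numbers $\kappa_g(r,s)$ with $r,s\leq kN/12$. Its image is finitely generated by Proposition~\ref{proposition kernel}(5). On its kernel we have $\sum\mu_m\Phi_m=0$ in $W$, by Lemma~\ref{lemma gauss}. Hence the $\Phi_m$ span a finitely generated submodule $V'$ of $W$. Since $p_0$ is a unit and $t+A^2t^2/4>0$ for $t\neq0$, Lemma~\ref{lemma diagonal} and induction on $m$ show that $V'$ contains every $H_m$. In other words, it contains $h_d$ for every admissible $d$ divisible by $4$. Lemma~\ref{lemma hecke} gives $h_d=h_{4d}|T_2-2^{2k-1}h_{16d}$. Thus $V\subseteq V'+V'|T_2$, and $V$ is finitely generated.

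By Lemma~\ref{lemma hecke} the operator $T_p$ preserves $V$, and since $k\geq2$ we have
\[
h_d|T_p\equiv h_{d/p^2}\pmod{pV}
\]
for all admissible $d$. So each generator of the finite group $V/pV$ is killed by a power of $T_p$. Replacing $d$ by $p^2d$, we see that $T_p$ is also surjective on $V/pV$. Hence $V=pV$, and $V=0$ by Nakayama's lemma.

As $p_0$ was arbitrary, we have $h_d\in q\Zp[[q]]+S_{2k}$ for all $d$ and all $p$. For $F\in q\C[[q]]$, let $F^\flat$ be $F$ minus the cusp form with the same first $\dim(S_{2k})$ coefficients. The space $S_{2k}$ has a basis $q^m+O(q^{\dim(S_{2k})+1})$, $1\leq m\leq\dim(S_{2k})$, with integral coefficients. So the map $F\mapsto F^\flat$ kills $S_{2k}$ and preserves $q\Z[[q]]$ and each $q\Zp[[q]]$. Therefore the coefficients of $h_d^\flat$ lie in $\bigcap_p\Zp=\Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem integrality}]
If $(-1)^kd<0$, then $f_{k,d,D}=\ell^{2k-1}h_d$ lies in $q\Z[[q]]+S_{2k}$ by Proposition~\ref{proposition integrality}. If $(-1)^kd>0$, this applies to $f_{k,D,d_0}$, and the same conclusion for $f_{k,d,D}$ follows from \eqref{eq reduction}. In both cases $f_{k,d,D}-g_{k,d,D}=f_{k,d,D}^\flat$ has integral coefficients.
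\end{proof}

\section{The proof of Theorem~\ref{theorem divisibility}}\label{section divisibility}

The $n$-th coefficient of a series $F$ is the first coefficient of $F|T_n$. If $F\in S_{2k}$, then the first coefficient of $F|T_nT_{\underline\lambda}$ vanishes by the definition of a relation, so $F|T_{\underline\lambda}=0$. Proposition~\ref{proposition integrality} therefore gives
\begin{equation}\label{eq translates}
h_d|T_{\underline\lambda}\in q\Z[[q]]\qquad\text{if } (-1)^kd<0.
\end{equation}

By \eqref{eq reduction}, interchanging $d_0$ and $D$ in case (1), it suffices to prove the divisibility in case (2) for all series
\[
\sum_{n\geq1}c(n)q^n=f_1|\Theta T_{\underline\lambda},\qquad \Theta\in\mathbb T,
\]
where $(-1)^kd_0<0$ and $f_\ell=f_{k,\ell^2d_0,D}=\ell^{2k-1}h_{\ell^2d_0}$. Let $p$ be a prime, and put $\epsilon=\leg{d_0}{p}p^{k-1}$. From \eqref{eq recursion} and $T_{p^{\nu+1}}=T_{p^\nu}T_p-p^{2k-1}T_{p^{\nu-1}}$ we obtain, by induction on $\nu\geq0$,
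\[
f_1|T_{p^\nu}=\sum_{t=0}^{\nu}\epsilon^{\nu-t}f_{p^t}=\sum_{t=0}^{\nu}\epsilon^{\nu-t}p^{(2k-1)t}h_{p^{2t}d_0}.
\]
Write $n=p^\nu n'$ with $p\nmid n'$. We apply $\Theta T_{n'}T_{\underline\lambda}$ to this identity and compare first coefficients. By \eqref{eq translates},
\[
c(n)\in\sum_{t=0}^{\nu}\epsilon^{\nu-t}p^{(2k-1)t}\,\Z.
\]
Hence $c(n)$ is an integer divisible by $p^{(k-1)\nu}$. If $p\mid d_0$, then $\epsilon=0$ and only the term $t=\nu$ remains, so $c(n)$ is divisible by $p^{(2k-1)\nu}$. This proves the theorem. \qed

\end{document}
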